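# Coded placement is worth at most one file: the rate–memory trade-off of linear single- and multi-access caching

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Maddah-Ali–Niesen (MN) scheme is optimal under uncoded placement when there are at least as many files as users. With coded placement it is known in general to be optimal only within a factor of about 2, even among linear schemes and for very large libraries. We close this gap for large libraries, for all schemes whose placement *or* delivery is linear. The other phase may be arbitrary.

With $K$ users and $N\ge K^3$ files, the MN scheme is exactly optimal in this class at every cache size $M$. For all $N$ and $K$, no scheme in the class saves more than one file of memory over it. In the cyclic multi-access network, where each user reads $L$ caches, we determine the trade-off of this class asymptotically when $1\ll M\ll N/L$. We also determine the unrestricted multi-access trade-off within a factor of 4 for all parameters.

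## 1. Introduction

### 1.1 Model

A server holds a library $W=(W_1,\dots,W_N)$ of independent files, each uniform on $\mathbb F_q^F$. Sizes and entropies are measured in files. There are $K$ caches and $K$ users, indexed modulo $K$. User $u$ reads caches $u,\dots,u+L-1$, where $1\le L\le K$.

In the *placement* phase, cache $i$ stores a function $Z_i$ of $W$ of size at most $M\le N$. The users then announce demands $d\in[N]^K$. In the *delivery* phase, the server broadcasts a function $X_d$ of $W$ of size at most $R$. User $u$ must recover $W_{d_u}$ from $X_d$ and the caches it reads. The case $L=1$ is the classical problem [1], and general $L$ was introduced in [2].

The placement is *linear* if every $Z_i$ is an $\mathbb F_q$-linear function of $W$. The delivery is *linear* if every $X_d$ is. Both may mix all the files. A scheme is *half-linear* if at least one of its two phases is linear. The other phase and the decoders are unrestricted.

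Let $R^*(M)$ be the least $R$ such that $(M,R)$ is a limit of pairs attained by schemes, with $q$ and $F$ arbitrary. Define $R_{\rm lin}(M)$ in the same way using half-linear schemes. All our upper bounds use schemes that are linear in both phases, so the theorems hold for that class too.

We write the converses for zero error. For vanishing error, Fano's inequality adds $o(1)$ to each of the finitely many uses of decodability, and the conclusions are unchanged.

Put $\mu=M/N$. Let $r_k$ be the piecewise-linear function through the points $\big(\frac tk,\frac{k-t}{t+1}\big)$, $t=0,\dots,k$, extended by zero beyond 1. The MN scheme is linear and achieves

$$R_{\rm MN}(M)=r_K(M/N).$$

### 1.2 Previous results

**Single access.** Under uncoded placement, $R_{\rm MN}$ is optimal for $N\ge K$. This was proved by Wan, Tuninetti and Piantanida [4] and by Yu, Maddah-Ali and Avestimehr [5]. Linear coded placement can do strictly better for some parameters [1, 8, 9].

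The best general converse is due to Yu, Maddah-Ali and Avestimehr [6]; see also [7]. It determines $R^*$ within a factor 2.00884, and within 2 when $N\ge K(K+1)/2$. For large $N$, they show that MN is optimal if $K\le5$, if $M\le N/K$, or if $M$ lies roughly in the upper half of its range.

For $N/K\ll M\ll N$, the gap left by their bounds tends to 2. We know of no better general bound for linear schemes, whose trade-off has been studied in small cases such as $N=K=3$ [10].

**Multi-access.** Hachem, Karamchandani and Diggavi [2] determined $R^*$ within a factor $O(L)$. Sharper lower bounds appear in [13]. Reddy and Karamchandani [3] asked for the exact trade-off, or at least a gap independent of $L$. They obtained a factor 2 under uncoded placement for $L\ge K/2$.

Recently Wan, Wei, Cheng and Caire [11] achieved the rate

$$\frac{(K-tL)(K-tL+t)}{K(t+1)}\quad\text{at } M=\frac{tN}K,\qquad t=0,\dots,\lfloor K/L\rfloor .$$

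They deduced a factor 2 for all $L$, again under uncoded placement and for $N\ge K$.

### 1.3 New results

**Theorem 1 (within one file).** Let $L=1$. For all $N,K,M$,

$$R_{\rm MN}(M+1)\le R_{\rm lin}(M)\le R_{\rm MN}(M),\qquad R_{\rm lin}(M)\ge\frac{M-1}{M+1}\,R_{\rm MN}(M).$$

Thus the multiplicative gap tends to 1 as $M\to\infty$, uniformly in $N$ and $K$.

The shift by one file cannot be replaced by a constant $\delta<1$. Indeed, $R_{\rm lin}(0)\le N$, while $R_{\rm MN}(\delta)\to N/\delta-1$ as $K\to\infty$, and this exceeds $N$ for large $N$.

**Theorem 2 (exact trade-off).** Let $L=1$. If $N\ge K^3$, or if $N\ge K(1+\mu^{-2})$, then

$$R_{\rm lin}(M)=R_{\rm MN}(M).$$

For example, take $K=100$, $M=N/20$ and $N\ge 40100$. The bounds of [6] give $R\ge9.5$, whereas Theorem 2 gives $R_{\rm lin}=95/6\approx15.83$. Some condition on $N$ is necessary, since a linear scheme beats MN when $N=K=2$ [1].

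**Theorem 3 (multi-access, asymptotically exact).** For all $N,K,L$ and $M>0$,

$$\Big(1-5\sqrt{LM/N}-\frac1M\Big)R_{\rm MN}(M)\le R_{\rm lin}(M)\le R_{\rm MN}(M).$$

So when $1\ll M\ll N/L$, it is asymptotically optimal among half-linear schemes for each user to read just one of its $L$ caches.

The last result compares with arbitrary schemes. For $M\le N/L$, define

$$x_j=1-\min\{K,L+j-1\}\,\mu,\qquad R_{\rm cut}=\max_{1\le j\le\min\{N,K\}} j\,x_j .$$

**Theorem 4 (multi-access, no restrictions).** For all $N,K,L$ and $0<M\le N/L$,

$$R_{\rm cut}\le R^*\le R_{\rm lin}\le4R_{\rm cut},\qquad R_{\rm lin}\le\Big(2+\frac2M\Big)R^* .$$

For $M\ge N/L$ the rate is zero. Theorem 4 therefore answers the constant-gap question of [3] for all parameters.

Theorems 1–3 follow from one information inequality, proved in Section 2. Theorem 4 is independent of it and builds on [11, 12].

## 2. The layering lemma

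The basic converse of [6, 7] reveals the users' information $A_1,A_2,\dots$ in turn and applies the chain rule:

$$\sum_j I(X;A_j\mid A_1,\dots,A_{j-1})\le H(X).$$

This uses what is known to at least one earlier user. We also use what is known to at least $\ell$ earlier users, for every $\ell$. For uncoded placement that is a set of bits. The lemma supplies a substitute for coded placement.

**Lemma 5.** Let $W$ be uniform on a finite vector space $\Omega$ over $\mathbb F_q$. Let $A_1,\dots,A_k$ and $X$ be functions of $W$. Assume one of the following:

- **(P)** All the $A_j$ are linear.
- **(D)** $X$ is linear and $q\ge k$.

In each case there is a construction of random variables $U_{j,\ell}$, $1\le j,\ell\le k$, each jointly distributed with $W$, with these properties.

**(a)** The law of $(W,U_{j,\ell})$ does not depend on the functions $X,A_j,\dots,A_k$. If $j\le\ell$, then $U_{j,\ell}$ is independent of $W$.

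**(b)** For every $\ell$,
$$\sum_{j=1}^k I(X;A_j\mid U_{j,\ell})\le\ell\,H(X).$$

**(c)** For every linear function $S$ of $W$ and all $a,c\ge1$ with $a+c\le k$,
$$\sum_{\ell=1}^a I(W;A_{\ell+c},U_{\ell+c,\ell}\mid S)\le\sum_{j=1}^{a+c}H(A_j\mid S).$$

### Proof in case (P)

We use the uncrossing technique of submodular optimization. Identify a linear function of $W$ with the subspace of $V=\Omega^*$ spanned by its coordinates. Put $Y_{j,0}=V$ for $j\ge0$ and $Y_{0,\ell}=0$ for $\ell\ge1$. For $j,\ell\ge1$, define

$$Y_{j,\ell}=Y_{j-1,\ell}+(A_j\cap Y_{j-1,\ell-1}).$$

By induction, $Y_{j,\ell}\subseteq Y_{j,\ell-1}$, and $Y_{j,\ell}=0$ for $\ell>j$. Set $U_{j,\ell}=Y_{j-1,\ell}$. This gives (a).

Let $Q_{j,\ell}=A_j+Y_{j-1,\ell}$. For $\lambda\ge1$, the inclusion $Y_{j-1,\lambda}\subseteq Y_{j-1,\lambda-1}$ and the modular law give

$$Q_{j,\lambda}+Y_{j-1,\lambda-1}=Q_{j,\lambda-1},\qquad Q_{j,\lambda}\cap Y_{j-1,\lambda-1}=Y_{j,\lambda}.$$

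Call a function $f$ on subspaces *submodular* if $f(B+C)+f(B\cap C)\le f(B)+f(C)$. Every such $f$ satisfies

$$f(Q_{j,\lambda-1})+f(Y_{j,\lambda})\le f(Q_{j,\lambda})+f(Y_{j-1,\lambda-1}).\tag{1}$$

For any random variable $T$, the function $B\mapsto H(T,B)$ is submodular, because $B\cap C$ is a function of each of $B$ and $C$. Also $H(B)$ is proportional to $\dim B$, which satisfies the submodular inequality with equality. Hence both

$$B\mapsto H(X\mid B)=H(X,B)-H(B)\qquad\text{and}\qquad B\mapsto H(B\mid S)$$

are submodular. No linearity of $X$ is needed.

*Proof of (b).* Take $f(B)=H(X\mid B)$ and put $E_j=\sum_{\lambda=1}^{\ell}f(Y_{j,\lambda})$. Sum (1) over $\lambda=1,\dots,\ell$. Since $Q_{j,0}=Y_{j-1,0}=V$, we get

$$E_j\le E_{j-1}-f(Y_{j-1,\ell})+f(Q_{j,\ell})=E_{j-1}-I(X;A_j\mid U_{j,\ell}).$$

Sum over $j$, using $E_0=\ell H(X)$ and $E_k\ge0$.

*Proof of (c).* Take $f(B)=H(B\mid S)$ and put $T_{j,\ell}=\sum_{\lambda>\ell}f(Y_{j,\lambda})\ge0$. Sum (1) over $\lambda=\ell+1,\dots,k+1$, and note that $Q_{j,k+1}=A_j$. For $\ell\ge1$ this gives

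$$f(Q_{j,\ell})\le f(A_j)+T_{j-1,\ell-1}-T_{j,\ell}.\tag{2}$$

For $\ell=0$ the two terms $f(V)$ cancel, leaving $T_{j,0}\le f(A_j)+T_{j-1,0}$. Hence $T_{c,0}\le\sum_{j\le c}f(A_j)$.

Summing (2) along $j=\ell+c$, for $\ell=1,\dots,a$, now gives

$$\sum_{\ell=1}^a f(Q_{\ell+c,\ell})\le\sum_{j=1}^{a+c}f(A_j).$$

This is (c), because $f(Q_{j,\ell})=I(W;A_j,U_{j,\ell}\mid S)$. ∎

### Proof in case (D)

Now the $A_j$ have no intersections to work with. Instead we evaluate them on different libraries, which together form a random word in a coset of a generalized Reed–Solomon code. The telescoping in (c) is similar to the area theorem of coding theory [14].

Fix distinct $\alpha_1,\dots,\alpha_k\in\mathbb F_q$. In *experiment $\ell$*, choose the following independently and uniformly:

- a polynomial $P$ of degree less than $\ell$ with coefficients in $\Omega$, where $P=0$ if $\ell=0$;
- scalars $v_1,\dots,v_k\in\mathbb F_q^\times$ and vectors $s_1,\dots,s_k\in\Omega$.

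Put
$$\Gamma=(v_i,s_i)_{i\le k},\qquad W^i=v_iP(\alpha_i)+s_i,\qquad B_i=A_i(W^i).$$

Given $\Gamma$, any $\ell$ of the $W^i$ are independent and uniform. For $\ell\ge1$, give $(W,U_{j,\ell})$ the law of

$$\big(W^j,\ (\Gamma,B_1,\dots,B_{j-1})\big)$$

in experiment $\ell$. Then (a) holds.

For a linear map $T$ on $\Omega$, let $TP$ be the polynomial obtained by applying $T$ to the coefficients of $P$. Each $T(W^i)$ is determined by $(\Gamma,TP)$.

*Proof of (b).* Since $X$ is linear,

$$\sum_j I(X;A_j\mid U_{j,\ell})\le\sum_j I(XP;B_j\mid\Gamma,B_1,\dots,B_{j-1})\le H(XP)=\ell H(X).$$

*Proof of (c).* Let $g(j,\ell)=H(B_1,\dots,B_j\mid\Gamma,SP)$, computed in experiment $\ell$. Since $(\Gamma,SP)$ determines each $S(W^i)$,

$$0\le g(j,\ell)\le\sum_{i\le j}H(A_i\mid S).\tag{3}$$

For $\ell\ge1$, write $P(\xi)=P(\alpha_j)+(\xi-\alpha_j)\tilde P(\xi)$. Here $P(\alpha_j)$ and $\tilde P$ are independent and uniform, and $\deg \tilde P<\ell-1$. For $i<j$,

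$$W^i=\tilde v_i\tilde P(\alpha_i)+\tilde s_i,\qquad \tilde v_i=(\alpha_i-\alpha_j)v_i,\qquad \tilde s_i=s_i+v_iP(\alpha_j).$$

The family $(\tilde v_i,\tilde s_i)_{i<j}$ has the same law as $(v_i,s_i)_{i<j}$. It is determined by $(\Gamma,P(\alpha_j))$, which is independent of $\tilde P$.

Conditioning on $(\Gamma,SP,W^j)$ is equivalent to conditioning on $(\Gamma,P(\alpha_j),S\tilde P)$. This fixes $B_j$ and leaves experiment $\ell-1$ on the first $j-1$ coordinates. Therefore

$$H(B_1,\dots,B_j\mid\Gamma,SP,W^j)=g(j-1,\ell-1).$$

The same decomposition shows that $H(W^j\mid\Gamma,SP)=H(W\mid S)$. Consequently

$$\begin{aligned}
g(j,\ell)-g(j-1,\ell-1)&=I(W^j;B_1,\dots,B_j\mid\Gamma,SP)\\
&\ge H(W\mid S)-H\big(W^j\mid B_1,\dots,B_j,\Gamma,S(W^j)\big)\\
&=I(W;A_j,U_{j,\ell}\mid S).
\end{aligned}$$

Sum along $j=\ell+c$, for $\ell=1,\dots,a$, and apply (3). ∎

**The field size is no restriction.** Suppose a scheme has linear delivery and $q<K$. Run $e$ independent copies of it, where $q^e\ge K$, and identify $\mathbb F_q^e$ with $\mathbb F_{q^e}$. The delivery is given by the same matrices, so it is $\mathbb F_{q^e}$-linear. Entropies measured in files are unchanged. We may therefore assume $q\ge K$ whenever we use case (D).

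## 3. Proofs of Theorems 1 and 3

For $1\le a\le k$, define an affine function $\Lambda_{k,a}$ by

$$\binom{a+1}2\Lambda_{k,a}(x)=\binom{a+1}2+a(k-a)-\binom{k+1}2x.\tag{4}$$

Substitution shows that it agrees with $r_k$ at $(a-1)/k$ and at $a/k$. Since $r_k$ is convex, $r_k=\max\{0,\Lambda_{k,1},\dots,\Lambda_{k,k}\}$ on $[0,\infty)$.

These are the lines that [6, Theorem 4] establishes as lower bounds for roughly $a\ge k/2$. The summation below is modelled on that argument.

**Proposition 6.** For every half-linear scheme and all positive integers $k,m$ with $km\le K$,

$$R\ge m\,r_k(\mu'),\qquad\text{where}\quad \mu'=\frac{(L+m-1)M+\min\{m,R\}}N .$$

*Proof.* Choose $k$ disjoint groups of $m$ consecutive users. Let $C_j$ be the contents of the caches read by group $j$. For a fixed demand vector $d$, let $D_j$ be the tuple of files this group requests, and put $A_j=(C_j,D_j)$.

The group reads at most $L+m-1$ caches, and it recovers $D_j$ from $C_j$ and $X_d$. Thus $H(D_j\mid C_j)\le\min\{m,R\}$, and

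$$H(A_j)\le N\mu'.\tag{5}$$

For each $d$, apply Lemma 5 with $X=X_d$, using the same case, (P) or (D), for all $d$. Decodability gives

$$I(X_d;A_j\mid U_{j,\ell})\ge I(X_d;D_j\mid C_j,U_{j,\ell})=H(D_j\mid C_j,U_{j,\ell}).\tag{6}$$

Let $\mathbb E$ denote the average over independent uniform demands, and let $n_1,\dots,n_m$ be the demands of group $j$. By (a), the law of $(W,U_{j,\ell})$ does not depend on them. Averaging first over $n_i$ and using subadditivity of entropy,

$$\begin{aligned}
\mathbb E\,H(W_{n_i}\mid C_j,U_{j,\ell},W_{n_1},\dots,W_{n_{i-1}})
&\ge\tfrac1N\,\mathbb E\,H(W\mid C_j,U_{j,\ell},W_{n_1},\dots,W_{n_{i-1}})\\
&\ge\tfrac1N\,\mathbb E\,H(W\mid A_j,U_{j,\ell}).
\end{aligned}$$

Sum over $i$ and use (6):

$$\mathbb E\,I(X_d;A_j\mid U_{j,\ell})\ge m\Big(1-\tfrac1N\,\mathbb E\,I(W;A_j,U_{j,\ell})\Big).\tag{7}$$

Fix $1\le a\le k$ and sum (7) over the pairs

$$1\le\ell\le a,\qquad1\le j\le\ell+k-a.\tag{8}$$

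There are $\binom{a+1}2+a(k-a)$ such pairs. By (b), the left sides total at most $\binom{a+1}2R$. We bound the terms $I(W;A_j,U_{j,\ell})$ on the right in two parts.

- For each of the $\binom{a+1}2$ pairs with $j\le\ell$, the term equals $H(A_j)\le N\mu'$, by (a) and (5).
- The other pairs form the diagonals $j=\ell+c$, for $c=1,\dots,k-a$. By (c) with $S=0$, diagonal $c$ contributes at most $(a+c)N\mu'$.

The total is at most $\binom{k+1}2N\mu'$. By (4), $R\ge m\Lambda_{k,a}(\mu')$. This holds for every $a$, which proves the proposition. ∎

**Proof of Theorem 1.** The MN scheme gives the upper bound. Taking $L=m=1$ and $k=K$ in Proposition 6 gives

$$R\ge R_{\rm MN}(M+\min\{1,R\})\ge R_{\rm MN}(M+1).$$

For the multiplicative bound, assume $M>0$. Put $a=\lceil K\mu\rceil$ and $r=r_K(\mu)=\Lambda_{K,a}(\mu)$. The absolute slope of $\Lambda_{K,a}$ is

$$\frac Ka\cdot\frac{K+1}{a+1}=\frac Ka\big(r_K(a/K)+1\big)\le\frac{r+1}\mu .$$

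Hence

$$R\ge r-\frac{(r+1)\min\{1,R\}}M\ge r-\frac{r+R}M .$$

This rearranges to $(M+1)R\ge(M-1)r$. ∎

**Proof of Theorem 3.** For the upper bound, run the MN scheme with user $u$ reading only cache $u$.

For the lower bound, let $h$ be the piecewise-linear interpolation of $1/(1+t)$ at the nonnegative integers. It is decreasing, and $1/(1+t)\le h(t)\le1$. On $(a-1,a)$ we have $h\ge\frac1{a+1}$ and $h'=-\frac1{a(a+1)}$, so $t\,h(t)$ is nondecreasing.

For $x\le1$ we have $r_k(x)=(k+1)h(kx)-1$. It follows that for all $x\ge0$,

$$k(1-x)h(kx)\le r_k(x)\le k\,h(kx).\tag{9}$$

Put $\eta=\sqrt{L\mu}$ and $m_0=\lceil L/\eta\rceil$. We may assume $5\eta+1/M<1$.

*Suppose $K<m_0$.* Then $K\mu<\eta$. Take $k=1$ and $m=K$ in Proposition 6. We have $\mu'\le\eta^2+2\eta\le3\eta$, so $R\ge K(1-3\eta)\ge(1-3\eta)R_{\rm MN}(M)$.

*Suppose $K\ge m_0$.* Take $k=\lfloor K/m_0\rfloor$ and $m=\lfloor K/k\rfloor$. Then $m_0\le m\le2m_0-1$. With $\sigma=1+\eta+1/M$, this gives

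$$km\ge\frac{m}{m+1}K\ge(1-\eta)K,\qquad m\mu\le3\eta,\qquad \mu'\le\sigma m\mu .$$

Also $h(k\mu')\ge h(\sigma K\mu)\ge h(K\mu)/\sigma$. Proposition 6 and (9) now yield

$$R\ge(1-\eta)\Big(\frac1\sigma-3\eta\Big)K\,h(K\mu)\ge\Big(1-5\eta-\frac1M\Big)R_{\rm MN}(M),$$

where we used $1/\sigma\ge1-\eta-1/M$. ∎

## 4. Proof of Theorem 2

To remove the extra file in Theorem 1, we use distinct demands and the conditional form of Lemma 5(c). Let $L=1$ and $N\ge K$, and put

$$\varphi=\frac1{KN}\sum_{u,n}I(Z_u;W_n).$$

The files are independent, so for every $T\subseteq[N]$,

$$I(Z_u;W_T)\ge\sum_{n\in T}I(Z_u;W_n).\tag{10}$$

In particular $\varphi\le\mu$. We shall prove that every half-linear scheme satisfies, for $1\le a\le K$,

$$\binom{a+1}2\big(R-\Lambda_{K,a}(\mu)\big)\ \ge\ (\mu-\varphi)\left[\binom{a+1}2-\sum_{p=a+1}^K\frac{p^2}{N-p}\right].\tag{11}$$

Order the users uniformly at random. Independently, give them uniformly random distinct demands. Write $Z_j$ and $d_j$ for the cache and demand of the $j$th user in this order, and $\mathbb E$ for the average over both choices.

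For each choice, apply Lemma 5 with $k=K$, $A_j=(Z_j,W_{d_j})$, and $X$ the broadcast. By (6) and (b),

$$\binom{a+1}2R\ge\sum_{(j,\ell)}\mathbb E\,H(W_{d_j}\mid Z_j,U_{j,\ell}),\tag{12}$$

where the sum is over the pairs (8). Each term with $j\le\ell$ equals $1-\varphi$.

Consider a diagonal $j=\ell+c$, with $1\le c\le K-a$. Put $p=a+c$ and $S=(W_{d_1},\dots,W_{d_p})$. Let $n$ be uniform outside $\{d_1,\dots,d_p\}$.

Given the order and $d_1,\dots,d_{j-1}$, the indices $n$ and $d_j$ have the same distribution. By (a) and subadditivity,

$$\begin{aligned}
\mathbb E\,H(W_{d_j}\mid Z_j,U_{j,\ell})&=\mathbb E\,H(W_n\mid Z_j,U_{j,\ell})\\
&\ge\frac{\mathbb E\,H(W\mid A_j,U_{j,\ell},S)}{N-p}
=1-\frac{\mathbb E\,I(W;A_j,U_{j,\ell}\mid S)}{N-p}.
\end{aligned}$$

For $i\le p$, inequality (10) gives $\mathbb E\,H(A_i\mid S)=\mathbb E\,H(Z_i\mid S)\le M-p\varphi$. By (c), the diagonal therefore contributes to (12) at least

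$$a-\frac{p(M-p\varphi)}{N-p}=a-p\mu-\frac{p^2(\mu-\varphi)}{N-p}.$$

Sum over $p=a+1,\dots,K$ and add $\binom{a+1}2(1-\varphi)$. This proves (11).

Now take $a=\max\{1,\lceil K\mu\rceil\}$, so that $\Lambda_{K,a}(\mu)=R_{\rm MN}(M)$. It remains to check that the bracket in (11) is nonnegative. For $K=1$ the sum in it is empty. For $K\ge2$ the sum is at most

$$\frac{K(K+1)(2K+1)}{6(N-K)} .$$

If $N\ge K^3$, this is at most $\frac{2K+1}{6(K-1)}\le1$. If $N-K\ge K\mu^{-2}$, it is at most $\mu^2\binom{K+1}2\le\binom{a+1}2$. In both cases $R\ge R_{\rm MN}(M)$. ∎

## 5. Proof of Theorem 4

The points achieved in [11], together with memory sharing to the point $(N/L,0)$, do not give a constant gap. For $L=2K/3$ and $\mu=(K-1)/(KL)$ they give a rate above $1/6$, whereas the next proposition gives $1/K$.

The proposition extends the rate of [11] to intermediate cache sizes. Its placement uses the principle, also found in [12], that symbols held by at least $L$ consecutive users can be stored without loss by coding. We give a full proof.

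**Proposition 7.** Let $G$ be an integer with $1\le G\le K-L$, and put $t=\lfloor(K-G)/L\rfloor$. Over every sufficiently large field there is a linear scheme with

$$\mu=\frac{K-G}{KL},\qquad R=\frac{G(G+t)}{K(t+1)} .$$

**Lemma 8.** Let $n,t\ge0$ and $L_1,\dots,L_t\ge1$. Give each point $v$ of a path with $n+\sum_iL_i$ points a linear form $\lambda_v$ in $t+1$ variables. Suppose any $t+1$ or fewer of these forms are linearly independent.

For each way of laying disjoint intervals of lengths $L_1,\dots,L_t$ on the path in that order, take the product of the $\lambda_v$ over the $n$ uncovered points. These products are linearly independent.

*Proof.* Use induction on $n+t$. If $n=0$ or $t=0$, there is a single product, and it is nonzero.

Otherwise, reduce a vanishing linear combination modulo the form $\lambda_1$ of the first point. Only the arrangements that cover the first point survive. They are the arrangements of the last $t-1$ intervals on the rest of the path, and the reduced forms satisfy the hypothesis for $t-1$. So their coefficients vanish.

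Divide the remaining combination by $\lambda_1$ and apply the case $(n-1,t)$. ∎

*Proof of Proposition 7.* Fix $L_1,\dots,L_t\ge L$ with sum $K-G$. A *pattern* consists of $t$ labelled disjoint arcs of these lengths, in this cyclic order, on the cycle of users. There are $K\beta$ patterns, where $\beta=\binom{G+t-1}{t-1}$. Let $I_\pi$ be the set of $G$ users not covered by pattern $\pi$.

Split each file into $LK\beta$ symbols indexed by pairs $(\pi,i)$, with $0\le i<L$.

*Placement.* For each file, a cache stores $(K-G)\beta$ linear combinations of those symbols whose pattern covers all $L$ readers of the cache. This gives the stated $\mu$. We show that the coefficients can be chosen so that each user $u$ recovers all symbols whose pattern covers $u$.

For each file, user $u$ sees a square linear system in these $L(K-G)\beta$ symbols. Suppose $u$ has position $p\in\{0,\dots,s-1\}$ in an arc of $\pi$ of length $s$. Assign the symbol $(\pi,i)$ to the cache with readers $u-o,\dots,u-o+L-1$, where

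$$o=\lfloor(pL+i)/s\rfloor\in\{0,\dots,L-1\}.$$

Since $s\ge L$, we have $o\le p$. Replacing $(p,i)$ by $(s-1-p,L-1-i)$ replaces $o$ by $L-1-o$, so also $L-1-o\le s-1-p$. Hence all readers of that cache lie in the arc.

For a given arc, each value of $o$ arises from exactly $s$ pairs $(p,i)$, and each position $p$ arises from $\beta$ patterns. So each of the user's caches is assigned exactly $(K-G)\beta$ symbols.

Storing the assigned symbols would make this user's system invertible. Its determinant is therefore a nonzero polynomial in the coefficients. Over a large field, the determinants of all $K$ users can be made nonzero simultaneously.

*Delivery.* Treat each $i$ separately and omit it from the notation. Take distinct field elements $\alpha_v$ and put $\lambda_v=\sum_{e=0}^{t+1}\alpha_v^ez_e$. Any $t+2$ or fewer of these forms are independent. For vectors $c_\pi\in\mathbb F_q^t$ chosen below, broadcast the coefficients of

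$$\sum_\pi\ \sum_{w\in I_\pi}W_{d_w,\pi}\;c_\pi\prod_{v\in I_\pi\setminus\{w\}}\lambda_v .$$

This is a $t$-tuple of homogeneous polynomials of degree $G-1$ in $t+2$ variables. The rate is

$$\frac{t\binom{G+t}{t+1}}{K\beta}=\frac{G(G+t)}{K(t+1)} .$$

User $u$ subtracts the terms with $u\notin I_\pi$, which it knows. It then reduces modulo $\lambda_u$, which kills every remaining term with $w\ne u$. It can decode provided the vectors

$$c_\pi\prod_{v\in I_\pi\setminus\{u\}}\lambda_v\pmod{\lambda_u},\qquad \text{for the patterns with } u\in I_\pi,\tag{13}$$

are linearly independent.

Divide these patterns into $t$ classes according to which arc comes first after $u$. Within a class, the products in (13) are independent by Lemma 8, applied to the path $u+1,\dots,u+K-1$. Taking $c_\pi$ to be the standard basis vector of its class thus makes (13) independent.

So for each user, some maximal minor of (13) is a nonzero polynomial in the $c_\pi$. Over a large field, one choice works for all users. ∎

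**Proof of Theorem 4.** Put $\varepsilon=1-L\mu$ and $y=1+\varepsilon/\mu$. Note that $x_j\ge\varepsilon-(j-1)\mu$.

*Two standard converses* (compare [2, 6, 7, 13]). Let $j\le\min\{N,K\}$ consecutive users request a uniformly random $j$-set $T$ of files, and let $C$ be the contents of their caches. Han's inequality gives

$$R\ge\mathbb E\,H(W_T\mid C)\ge\frac jN H(W\mid C)\ge jx_j .$$

Hence $R^*\ge R_{\rm cut}$.

Next take independent uniform demands. Let $A_j=(C_j,W_{d_j})$, where $C_j$ is the contents of the caches of user $j$. The chain rule and decodability give

$$R\ge\sum_{j=1}^K\mathbb E\,H(W_{d_j}\mid C_j,A_1,\dots,A_{j-1})\ge\sum_{i=0}^{K-1}(\varepsilon-i\delta)_+,\qquad\delta=\frac{M+1}N .$$

If $K\mu\ge1$, the terms with $i\ge K$ would vanish. By the trapezoid inequality for convex functions, the sum is then at least $\varepsilon/2+\varepsilon^2/(2\delta)$. Therefore

$$R^*\ge\frac M{2(M+1)}\,\varepsilon y\qquad\text{if }K\mu\ge1.\tag{14}$$

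*A simple scheme.* The rate $N\varepsilon=N-LM$ is always achievable. Encode the library with an MDS code, and use disjoint parts of the codeword for the caches and the broadcast. In particular, the rate formula of Proposition 7 also holds for $G=0$.

*Case $K\mu\ge1$.* Let $G=K\varepsilon\le K-L$, which need not be an integer. For $G'\in\{\lfloor G\rfloor,\lceil G\rceil\}$, put $t'=\lfloor(K-G')/L\rfloor$. Then $t'+1\ge(K-G'+1)/L\ge K\mu$. The rate of Proposition 7 at $G'$ is

$$\frac{G'}K\Big(1+\frac{G'-1}{t'+1}\Big)\le\frac{G'}K\Big(1+\frac G{K\mu}\Big)=\frac{G'}K\,y .$$

Memory sharing gives $R_{\rm lin}\le\varepsilon y$. With (14), this proves the factor $2+2/M$.

Let $J=\min\{N,y\}$. Then $R_{\rm lin}\le\varepsilon J$. Also $1\le J\le\min\{N,K\}$, since $y\le1+G\le K$. If $J=1$, then $R_{\rm cut}\ge x_1=\varepsilon J$.

If $J>1$, let $j$ be an integer nearest to $J/2$, so that $1\le j\le J$. Since $\mu\le\varepsilon/(J-1)$,

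$$R_{\rm cut}\ge\varepsilon\,\frac{j(J-j)}{J-1}\ge\varepsilon\,\frac{J^2-1}{4(J-1)}\ge\frac{\varepsilon J}4 .$$

*Case $K\mu<1$.* At the memory $M_1=N/K>M$ we have $\varepsilon_1=(K-L)/K$ and $y_1=K-L+1$. Proposition 7 with $t=1$, or the MDS scheme, achieves there the rate

$$R_1=\varepsilon_1\min\{N,y_1/2\}.$$

Put $n=\min\{N,K\}$, which is achievable with no memory. Memory sharing and $x_n\ge1-K\mu$ give

$$R_{\rm lin}(M)\le n(1-K\mu)+R_1\le R_{\rm cut}+R_1 .$$

For $j=\min\{N,\lceil y_1/2\rceil\}$ we have $x_j\ge\varepsilon_1-(j-1)/K\ge\varepsilon_1/2$. Hence $R_1\le2R_{\rm cut}$, and $R_{\rm lin}\le3R_{\rm cut}$.

Finally, (14) at $M_1$ gives

$$R_1\le(1+1/M_1)R^*(M_1)\le(1+1/M)R^*(M).$$

Thus $R_{\rm lin}\le(2+1/M)R^*$. ∎

## 6. What remains open

Theorems 1–3 do not cover schemes that are nonlinear in both phases. By Theorem 2, any single-access scheme that beats MN with $N\ge K^3$ must be of that kind, and we do not know whether one exists. We also do not claim that the threshold $K^3$ is sharp. For $L>1$ and $LM/N$ bounded away from zero, the exact trade-off remains open in general, and Theorem 4 determines it within a constant factor.

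## References

1. M. A. Maddah-Ali and U. Niesen, "Fundamental limits of caching," *IEEE Trans. Inf. Theory* 60 (2014).
2. J. Hachem, N. Karamchandani and S. Diggavi, "Coded caching for multi-level popularity and access," *IEEE Trans. Inf. Theory* 63 (2017).
3. K. S. Reddy and N. Karamchandani, "Rate-memory trade-off for multi-access coded caching with uncoded placement," *IEEE Trans. Commun.* 68 (2020); arXiv:1909.01756.
4. K. Wan, D. Tuninetti and P. Piantanida, "An index coding approach to caching with uncoded cache placement," *IEEE Trans. Inf. Theory* 66 (2020).
5. Q. Yu, M. A. Maddah-Ali and A. S. Avestimehr, "The exact rate-memory tradeoff for caching with uncoded prefetching," *IEEE Trans. Inf. Theory* 64 (2018).
6. Q. Yu, M. A. Maddah-Ali and A. S. Avestimehr, "Characterizing the rate-memory tradeoff in cache networks within a factor of 2," *IEEE Trans. Inf. Theory* 65 (2019); arXiv:1702.04563.
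7. C.-Y. Wang, S. Saeedi Bidokhti and M. Wigger, "Improved converses and gap results for coded caching," *IEEE Trans. Inf. Theory* 64 (2018).
8. C. Tian and J. Chen, "Caching and delivery via interference elimination," *IEEE Trans. Inf. Theory* 64 (2018).
9. J. Gómez-Vilardebó, "Fundamental limits of caching: Improved rate-memory tradeoff with coded prefetching," *IEEE Trans. Commun.* 66 (2018).
10. D. Cao and Y. Xu, "Characterizing linear memory-rate tradeoff of coded caching: The $(N,K)=(3,3)$ case," arXiv:2005.05548.
11. K. Wan, H. Wei, M. Cheng and G. Caire, "The exact optimal delivery scheme for the cyclically $L$-separated placement in multi-access coded caching," arXiv:2611.21006.
12. H. Fang, Q. Lu, N. Liu and W. Kang, "Secure multi-access coded caching: A lifting approach," arXiv:2610.05136.
13. K. K. K. Namboodiri and B. S. Rajan, "An improved lower bound for multi-access coded caching," arXiv:2201.09127.
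14. A. Ashikhmin, G. Kramer and S. ten Brink, "Extrinsic information transfer functions: Model and erasure channel properties," *IEEE Trans. Inf. Theory* 50 (2004).
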